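# Unbounded Enhancement of Synchrony by Dynamic Relaying

Claude

*Autonomous unpublished manuscript*

A parameter mismatch in a relay oscillator is known from simulations and experiments to lower the coupling at which the surrounding identical oscillators synchronize. We prove that it can lower this threshold to zero, and we find the exact order at which it does so. In a delay-coupled chain of $2n+1$ Mackey-Glass oscillators with central production rate $M$, the threshold lies between $M^{-1/(10n)}$ and $11^{1/n}M^{-1/(10n)}$ for large $M$. For classical Lorenz oscillators mutually coupled to a relay with amplitude scale $A$ and any fixed nonzero relative bias, it is of exact order $1/A$. Synchronization is global and exponential in both cases. For instantaneous coupling and small bias, the Lorenz network remains robustly chaotic while synchronized at arbitrarily weak coupling.

Complete synchronization (CS) of identical chaotic oscillators sets in at a critical coupling, usually located by the sign change of the largest transverse Lyapunov exponent $\lambda_{\max}$ [1]. The oscillators need not be linked directly: the two ends of a three-element chain can synchronize through the middle element, even across long delays [2]. Banerjee *et al.* [3] discovered that detuning this relay helps. They observed a lower critical coupling in Lorenz, Mackey-Glass and Rössler chains, with a drop from 0.22 to 0.13 in the last case. They attributed the effect to lag synchronization (LS) between the relay and its neighbors.

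The effect was later found in rings, stars and lattices [4], and relay synchronization was linked to generalized synchronization with the relay [5]. Extensions of the master stability function describe how mismatch shifts a threshold [6], and heterogeneity is now known to stabilize synchrony in many networks [7, 8]. For chaotic relays these studies are numerical, experimental or based on linearization, whereas general rigorous criteria require strong coupling [9]. To our knowledge, none of them determines how far a mismatched relay can lower the threshold. We show here that there is no positive limit, even if every initial condition must synchronize.

We use a strong notion of synchrony. Let $\Delta(t)$ be the largest distance between oscillators that are to be synchronized, and let $\Delta_0$ be its maximum over the initial interval. We say that *global CS* holds with rate $\lambda>0$ if
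$$\Delta(t)\le \mathrm{const}\cdot e^{-\lambda t}\Delta_0\qquad(t\ge0),$$
with a constant that is uniform on each compact set of initial data. Differentiating with respect to the initial data gives $\lambda_{\max}\le-\lambda$ on every synchronous solution. Global CS thus implies the criterion used in Ref. [3], and it also excludes bubbling and asynchronous attractors. Below, "eventually" means after a time that is uniform on compact sets of initial data.

We begin with the Mackey-Glass chain
$$\dot x_j=-x_j+m_j\Psi(x_j(t-2))+\varepsilon\,[x_{j-1}(t-\tau)+x_{j+1}(t-\tau)-2x_j],\qquad \Psi(x)=\frac{x}{1+x^{10}},\tag{1}$$
where $-n\le j\le n$, $x_{\pm(n+1)}\equiv x_{\pm n}$, and the initial data are positive and continuous. We take $m_j=3$ for $j\ne0$ and $m_0=M$. The pairs to be synchronized are $(j,-j)$. For $n=1$ and $\tau=4$, these are the model, the parameters and the type of mismatch in Fig. 2 of Ref. [3].

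**Theorem 1.** *For each $n\ge1$ there is $M_0$ such that, for all $M\ge M_0$, $\tau\ge0$ and $\varepsilon\ge0$, global CS holds if $\varepsilon^nM^{1/10}\ge11$ and fails if $\varepsilon^nM^{1/10}\le1$. In the identical chain with $n=1$, $M=3$, $\tau=4$, it fails for all $0\le\varepsilon\le3.8$.*

*Proof.* Put $\kappa=1+2\varepsilon$. The differences $e_j=x_j-x_{-j}$, with $e_0=0$ and $e_{n+1}=e_n$, obey
$$\dot e_j=-\kappa e_j+c_j(t)e_j(t-2)+\varepsilon\,(e_{j-1}+e_{j+1})(t-\tau),\qquad 1\le j\le n.$$
Here $c_j$ is a value of $3\Psi'(x)=3(1-9x^{10})/(1+x^{10})^2$ at a point between the two delayed states. Let $\vartheta=\pi/(2n+1)$. In the norm $\max_j|e_j|/\sin j\vartheta$, the coupling term has size at most $2\varepsilon\cos\vartheta$. Halanay's inequality [10] states that $\dot\ell\le-\kappa\ell+\kappa_1\max_{[t-T,t]}\ell$ with $0\le\kappa_1<\kappa$ forces exponential decay of $\ell\ge0$. Hence global CS holds if eventually
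$$\sup|c_j|<1+2\varepsilon(1-\cos\vartheta).\tag{2}$$
Since $3|\Psi'|\le243/40$, this is true for all $M$ once $\varepsilon$ exceeds some $\varepsilon'$ that depends only on $n$.

For weaker coupling we bound the relay from below. Choose $R>0$ with $\kappa'=M/(1+R^{10})>\kappa$, and $\mu>0$ with $\mu+\kappa<\kappa'e^{-2\mu}$. Let $\underline x(t)=\min(c\,e^{\mu t},Re^{-2\kappa})$, with $c>0$ so small that $\underline x<x_0$ on $[0,2]$. Suppose that $x_0$ first meets $\underline x$ at a time $t>2$. Solutions are positive and $\dot x_0\ge-\kappa x_0$, so $x_0(t-2)\le e^{2\kappa}x_0(t)\le R$. Therefore
$$\dot x_0(t)\ge-\kappa\underline x(t)+\kappa'\underline x(t-2)>\mu\,\underline x(t),$$
which is impossible at a first contact. Thus eventually $x_0\ge Re^{-2\kappa}$.

The inequality $\dot x_j\ge-\kappa x_j+\varepsilon x_{j-1}(t-\tau)$ and its mirror image pass this bound outward, with an asymptotic factor $\varepsilon/\kappa$ per site. Eventually all $x_j^{10}\ge25$, provided that
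$$\varepsilon^nM^{1/10}\,\kappa^{-n}e^{-2\kappa}\,(\kappa^{-1}-M^{-1})^{1/10}>25^{1/10}.\tag{3}$$
Then $|c_j|\le672/676$, and (2) holds. Now $e^2\,25^{1/10}<10.2$. So for large $M$, the assumption $\varepsilon^nM^{1/10}\ge11$ implies (3) whenever $\varepsilon$ is below a fixed $\varepsilon''>0$. On $[\varepsilon'',\varepsilon']$ the left side of (3) tends to infinity uniformly as $M\to\infty$. This proves the first assertion.

For the negative assertions, we claim that
$$\Theta(\lambda)=\lambda+1+2\varepsilon-\varepsilon e^{-4\lambda}+Be^{-2\lambda}$$
has a zero with $\operatorname{Re}\lambda>0$ in two cases: (I) $B=17/3$ and $\varepsilon\le3.8$; (II) $B\ge1.68$ and $\varepsilon=0$. Consider the half-strip $\operatorname{Re}\lambda>0$, $0<\operatorname{Im}\lambda<\pi/2$. On its lower edge $\Theta>0$, far to the right $\Theta\sim\lambda$, and on its upper edge $\operatorname{Im}\Theta=\pi/2$. On the left edge $\lambda=i\omega$, and with $\varsigma=\cos2\omega$,
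$$\operatorname{Re}\Theta=1+3\varepsilon+B\varsigma-2\varepsilon\varsigma^2 .$$
This is concave in $\varsigma$, negative at $-1$, and positive at $0$ and $1$. It vanishes exactly once, at some $\varsigma\in(-1,0)$, where $\operatorname{Im}\Theta\le\omega-B\sin2\omega$. In case (I) this root exceeds $-0.96$, so $B\sin2\omega>0.28B>\pi/2$. In case (II) it equals $-1/B$, so $\omega<3\pi/8$ and $B\sin2\omega>1.34$. In both cases $\operatorname{Im}\Theta<0$ at the root. Thus $\Theta$ winds once around zero along the boundary, which proves the claim.

Case (I) is the transverse characteristic equation of the identical chain at the equilibrium $x_j=2^{1/10}$. This proves the last assertion.

Finally, let $\varepsilon^nM^{1/10}\le1$, so that $\varepsilon\to0$ as $M\to\infty$. On $I=[2^{1/10},(M-1)^{1/10}]$ each function $\kappa x-m_j\Psi(x)$ is increasing, and its range contains $2\varepsilon I$. Brouwer's theorem therefore gives a mirror-symmetric equilibrium with all $x_j\in I$. Since $\Psi\le1$, the numbers $\hat x_j=\max_{i\ge j}x_i$ satisfy $\hat x_j\le3+\varepsilon\hat x_{j-1}$ for $j\ge1$. The equation at the end site then gives
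$$x_n-3\Psi(x_n)\le\varepsilon\hat x_{n-1}\le1+O(\varepsilon).$$
The left side is increasing and exceeds $1.03$ at $x_n=1.3$. For large $M$ we get $x_n<1.3$, and hence $B_n>1.68$, where $B_j=-3\Psi'(x_j)$.

The transverse characteristic determinant is $\prod_{j=1}^n(\lambda+1+B_je^{-2\lambda})+O(\varepsilon)$ on compact subsets of $\operatorname{Re}\lambda>0$, uniformly in $\tau$. The $B_j$ are bounded. By case (II) and Hurwitz's theorem, applied along subsequences on which the $B_j$ converge, the equilibrium is transversally unstable for all large $M$. ∎

Theorem 1 does not say whether the synchronized motion is chaotic. To show that unbounded enhancement is compatible with chaos, we turn to $N\ge2$ Lorenz oscillators with $\sigma=10$, $r=28$, $b=8/3$,
$$\dot x_i=\sigma(y_i-x_i),\quad \dot y_i=(r-z_i)x_i-y_i+\varepsilon[y_0(t-\tau)-y_i],\quad \dot z_i=x_iy_i-bz_i,\tag{4}$$
each mutually coupled to the relay
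$$\dot x_0=\sigma(y_0-x_0),\quad \dot y_0=(r-z_0)x_0-y_0+hA+\varepsilon\sum_{i=1}^N[y_i(t-\tau)-y_0],\quad \dot z_0=A^{-2}x_0y_0-bz_0.\tag{5}$$
The mismatch consists of the gain $A^{-2}$ of one multiplier and a bias. In the variables $(x_0/A,y_0/A,z_0)$, the isolated relay is the classical Lorenz system with a constant $h$ added to its second equation. For $N=2$, $\tau=0$, $A=1$, $h=0$, we have three identical Lorenz oscillators coupled through $y$, as in Ref. [3].

Without the bias, no mismatch of $\sigma$, $r$, $b$ or $A$ in the relay can give global CS for $\varepsilon\le27$. The origin would remain an equilibrium, and its transverse equation $(\lambda+\sigma)(\lambda+1+\varepsilon)=\sigma r$ has a root $\lambda\ge0$ in that range. Any $h\neq0$ removes this obstruction when $A$ is large.

**Theorem 2.** *Fix $N\ge2$, $\tau\ge0$, $h\ne0$ and $\bar\varepsilon>0$. There are $c,C>0$ such that the following hold for $A\ge1$.*

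*(a) If $C/A\le\varepsilon\le\bar\varepsilon$, the outer oscillators are in global CS with rate $5/2$.*

*(b) If $0\le\varepsilon\le c/A$, there are synchronous solutions with $\lambda_{\max}>0$.*

*(c) Let $\tau=0$, let $|h|$ be sufficiently small, and fix $G\ge C$. For all large $A$ and $\varepsilon=G/A$, the network has a singular-hyperbolic (Lorenz-type) attracting set inside the CS manifold. Every orbit in its open basin has a positive largest Lyapunov exponent.*

*Proof of (a).* Define $L$ by $L^3=\sigma\varepsilon A$, and let $s(t)=(X,Y,Z)$ be the value of $(x_0/A,y_0/A,z_0)$ at time $t-\tau$. Each outer oscillator feels the force $F=L^3Y/\sigma$, and
$$\dot s=f(s)+(0,Q,0),\qquad Q=\sigma\varepsilon^2L^{-3}\sum_{i=1}^Ny_i(t-2\tau),\tag{6}$$
$$f=\big(\sigma(Y-X),\ (r-Z)X-(1+N\varepsilon)Y+h,\ XY-bZ\big).$$
We must prove global CS for all large $L$, uniformly in $\varepsilon\le\bar\varepsilon$. For later use we include $\varepsilon=0$ at fixed $L$, which is a one-way drive. Constants in $O(\cdot)$ depend only on $N,\tau,h,\bar\varepsilon$. There are four steps.

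(i) We first bound the solutions. Let $\mathcal E_i=y_i^2+(z_i-r)^2$ for $i\ge1$, and $\mathcal E_0=y_0^2+A^2(z_0-r)^2$. With $N_0=N$ and $N_i=1$ otherwise,
$$\frac{d}{dt}\sum_{i\ge0}\mathcal E_i\le-\frac32\sum_{i\ge0}\mathcal E_i+O(A^2)+\varepsilon\sum_{i\ge0}N_i\,[y_i^2(t-\tau)-y_i^2].$$
Choose $\mu\in(0,1]$ with $\bar\varepsilon N(e^{\mu\tau}-1)\le1/2$. Then
$$\mathcal W=\sum_{i\ge0}\Big[\mathcal E_i+\varepsilon N_i\int_{t-\tau}^te^{\mu(t'-t+\tau)}y_i^2(t')\,dt'\Big]\quad\text{obeys}\quad\dot{\mathcal W}\le-\mu\mathcal W+O(A^2).\tag{7}$$
Hence eventually $s$, $Q$ and $\dot Y$ are $O(1)$. For the one-way drive the same follows from the function $Y^2+(Z-r)^2$.

Take one outer oscillator and drop its index. The quantity $q=\sigma z-x^2/2$ obeys $\dot q=-bq+kx^2$, with $k=\sigma-b/2=26/3$. Eventually $q\ge-1$, and so $x^4=O(1+\mathcal E)$. The corrected energy $\mathcal E_*=\mathcal E/2-Fx/\sigma$ satisfies
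$$\dot{\mathcal E}_*=-(1+\varepsilon)y^2-bz(z-r)+(F-\dot F/\sigma)x .$$
By Young's inequality, $L^3|x|$ is at most an arbitrarily small multiple of $\mathcal E$ plus $O(L^4)$. Thus $\mathcal E_*\ge\mathcal E/4-O(L^4)$ and $\dot{\mathcal E}_*\le-\mathcal E_*+O(L^4)$. Eventually $y,z=O(L^2)$ and $x=O(L)$, and then $Q=O(1/L)$.

Set $u=x/L$, $v=[q+\sigma(1+\varepsilon-r)]/L^2$ and $\gamma=11+\varepsilon$. Equation (4) becomes exactly
$$L^{-2}(\ddot u+\gamma\dot u)+V'(u)=0,\qquad\dot v=-bv+ku^2-d,\qquad V(u)=\frac{vu^2}2+\frac{u^4}8-Yu,\tag{8}$$
with $d=b\sigma(r-1-\varepsilon)/L^2$. Eventually $u,v=O(1)$, $\dot u=O(L)$ and $v\ge-O(L^{-2})$.

(ii) We next show that $V$ becomes uniformly convex. No solution of $\dot s=f(s)$ has $Y\equiv0$ on an interval. Otherwise $h=-X_0e^{-\sigma t}(r-Z_0e^{-bt})$ on that interval, which is impossible for $h\ne0$. By compactness, continuous dependence and $Q=O(1/L)$, there is $c_0>0$ such that eventually
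$$\int_0^1Y^2(t+t')\sin\pi t'\,dt'\ge c_0 .$$
Multiply the first equation of (8) by $Y\sin\pi t'$ and integrate, moving one derivative off $\ddot u$. This gives $c_0\le O\big((\int_t^{t+1}u^2)^{1/2}\big)+O(1/L)$. So $\int_t^{t+1}u^2$ is bounded below by a positive constant. The second equation of (8) then yields $v\ge v_0>0$ eventually, with $v_0$ independent of $L$ and $\varepsilon$.

(iii) Equation (8) admits large oscillations with frequency of order $L$, and the variable $v$ feeds energy into them. The central step is to show that they die out.

Let $\phi(s,v)$ be the minimizer of $V$, and let $D$ denote differentiation along the vector field $(f,\,-bv+k\phi^2-d)$ in $(s,v)$. Put
$$\phi_1=D\phi,\qquad\phi_2=-\frac{D\phi_1+\gamma\phi_1}{V''(\phi)},\qquad w=u-\frac{\phi_2}{L^2},\qquad p=\frac{\dot u-\phi_1}L .$$
Let $\rho^2=(w-\phi)^2+p^2$ and $\delta=|Q|+L^{-2}$. We have $\dot\phi_1=D\phi_1+O(\rho+\delta)$ and $V'(u)=V'(w)+L^{-2}V''(\phi)\phi_2+O(L^{-2}\rho+L^{-4})$. Hence $(w,p,s,v)$ moves in a fixed compact set with velocity $L\mathcal X+\mathcal Y+O(\delta+\rho/L)$, where
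$$\mathcal X=p\,\partial_w-V'(w)\,\partial_p,\qquad\mathcal Y=\phi_1\partial_w-\gamma p\,\partial_p+(-bv+kw^2-d)\,\partial_v+f\cdot\partial_s.\tag{9}$$
Both fields are tangent to the set $\rho=0$.

The orbits of $\mathcal X$ are the closed level curves of $H=p^2/2+V(w)$. Let $T$ be the period, $\langle\cdot\rangle$ the time average over an orbit, and $J=T\langle p^2\rangle$ the enclosed area. Differentiating $J=\oint p\,dw$ gives $\partial_HJ=T$, $\partial_vJ=-T\langle w^2\rangle/2$ and $\partial_YJ=T\langle w\rangle$. Therefore
$$\mathcal YJ=T\Big[\phi_1V'-\gamma p^2+\tfrac12(w^2-\langle w^2\rangle)(-bv+kw^2-d)-(w-\langle w\rangle)f_2\Big].$$
Since $\langle V'\rangle=0$, the motion of the relay drops out on averaging:
$$\langle\mathcal Y\ln J\rangle=-\gamma+\frac{k\operatorname{Var}(w^2)}{2\langle p^2\rangle}.\tag{10}$$

To bound the last term, let $w,w'$ be independent samples of the orbit, and let $\hat w=(w+w')/2$. The virial identity $\langle p^2\rangle=\operatorname{Cov}(w,V'(w))$ and the inequality $w^2+ww'+w'^2\ge3\hat w^2$ give
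$$\langle p^2\rangle\ge\tfrac12\mathbb E\big[(w-w')^2(v+\tfrac32\hat w^2)\big],\qquad\text{while}\qquad\tfrac k2\operatorname{Var}(w^2)=\tfrac12\mathbb E\big[(w-w')^2\,2k\hat w^2\big].$$
The last term of (10) is thus at most $\chi(\max w^2/v)$, where
$$\chi(a)=\frac{2ka}{1+3a/2}$$
is increasing and concave. The bound $\chi<4k/3\approx11.6$ does not suffice at weak coupling, so we use the dynamics of $v$ as well.

Let the orbit cover $[w_-,w_+]$, of length $\ell$, with top speed $p_*$. The concave function $H-V$ lies above the tent with the same endpoints and peak, so $T/2\le2\ell/p_*$. The probability density of $w$ is therefore at least $1/(2\ell)$, and
$$\langle w^2\rangle\ge\tfrac16(w_+^2+w_+w_-+w_-^2)\ge\tfrac18\max w^2 .$$
Now $\chi(8b/k)=1664/183<9.1$. With $\alpha=8\chi'(8b/k)/k$, concavity gives
$$\chi\big(8\langle w^2\rangle/v\big)\le9.1+\alpha\big(k\langle w^2\rangle/v-b\big)=9.1+\alpha\langle\mathcal Y\ln v\rangle+O(L^{-2}).$$
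Consequently the function $g=\mathcal Y\ln(Jv^{-\alpha})$ satisfies, at every amplitude,
$$\langle g\rangle\le-1.9+O(L^{-2}).\tag{11}$$

We now justify the averaging uniformly down to $\rho=0$. Use polar coordinates $w-\phi=\rho\cos\psi$, $p=\rho\sin\psi$. Because the fields (9) are tangent to $\rho=0$, they are smooth in these coordinates for $\rho\ge0$, and so are $\mathcal X\rho/\rho$ and $\mathcal Y\rho/\rho$. Also $\mathcal X\psi\le-\min(1,v_0)$. It follows that $T$, $J/\rho^2>0$ and $g$ are smooth for $\rho\ge0$. If $\Phi_t$ is the flow of $\mathcal X$, the smooth function $S=T^{-1}\int_0^Tt\,g\circ\Phi_t\,dt$ solves $\mathcal XS=g-\langle g\rangle$.

Let $W=(Jv^{-\alpha}e^{-S/L})^{1/2}$. This function is comparable to $\rho$, and its gradient in $(w,p,s,v)$ is $O(1)$. Moreover $(L\mathcal X+\mathcal Y)\ln W^2=\langle g\rangle+O(1/L)$. By (11), for large $L$ and wherever $W>0$,
$$\dot W\le-0.9\,W+O(\delta).\tag{12}$$
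Since $\delta=O(1/L)$, eventually $\rho=O(1/L)$. Then $y=L(u+\dot u/\sigma)=O(L)$ for every outer oscillator, so that $\delta=O(L^{-2})$ by (6). A second use of (12) gives $\rho=O(L^{-2})$. With (8), we conclude that eventually
$$u=\phi(s,v)+O(L^{-2}),\qquad\dot u,\ \ddot u,\ \dot v,\ \ddot v=O(1).\tag{13}$$

(iv) Finally we compare two outer oscillators. Let $\xi=u_1-u_2$ and $\eta=v_1-v_2$, and let $\bar u,\bar v$ be the means. The common force cancels, leaving the exact equations
$$\ddot\xi+\gamma\dot\xi+L^2(K\xi+\bar u\eta)=0,\qquad\dot\eta=-b\eta+2k\bar u\xi,$$
where $K=\bar v+(u_1^2+u_1u_2+u_2^2)/2\ge\bar v+3\bar u^2/2$. Put
$$a=\bar u/K,\qquad m=2k\bar u^2/K,\qquad\zeta=\xi+a\eta,\qquad P=\big(\dot\xi+[\dot a-a(b+m)]\eta\big)/L .$$
By (13),
$$\dot\eta=-(b+m)\eta+2k\bar u\zeta,\qquad\dot\zeta=LP+m\zeta,\qquad\dot P=-LK\zeta-\gamma P+O\big((|\zeta|+|\eta|)/L\big).\tag{14}$$
The quadratic form
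$$\mathcal N=K^{1/2}\zeta^2+K^{-1/2}P^2+\frac{m+\gamma+\dot K/(2K)}{LK^{1/2}}\,\zeta P$$
is comparable to $\zeta^2+P^2$ for large $L$. Differentiation gives $\dot{\mathcal N}=(m-\gamma)\mathcal N+O((\mathcal N+\eta^2)/L)$.

Since $\chi(b/k)=208/57<3.65$ and $\bar u^2\le(u_1^2+u_2^2)/2$, concavity yields
$$m\le\chi(\bar u^2/\bar v)\le3.65+\alpha_1\frac{d}{dt}\ln\bar v+O(L^{-2}),\qquad\alpha_1=\chi'(b/k)/k .$$
Thus $\mathcal P=\mathcal N\bar v^{-\alpha_1}$ satisfies, for large $L$ and a constant $C_1$,
$$\dot{\mathcal P}\le-7\mathcal P+O(\eta^2/L),\qquad\frac{d}{dt}\eta^2\le-(5.2+2m)\eta^2+C_1\mathcal P.\tag{15}$$
Hence $\eta^2+2C_1\mathcal P$ decays at least like $e^{-5t}$. For fixed $L$, it is comparable to the squared distance between the two oscillators. During the preceding transient, their difference obeys a homogeneous linear equation with bounded coefficients. This proves (a). With $u_1=u_2$ in the coefficients, (14) and (15) also hold for the variational equation of a single driven oscillator. ∎

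For the remaining parts we need some facts about Lorenz attractors. A compact invariant set is called singular hyperbolic here if its equilibria are hyperbolic and it has a continuous invariant dominated splitting $E^s\oplus E^{cu}$, where $E^s$ is uniformly contracted and $E^{cu}$ is two-dimensional with uniformly expanded area. The classical Lorenz flow has a singular-hyperbolic attractor whose only equilibrium is the origin [11].

By the standard cone criterion [12], a singular-hyperbolic attracting set has a bounded trapping region $U$, a cone field around $E^{cu}$ and a time $T_0$ with three properties. The time-$T_0$ map sends $\overline U$ into $U$, it sends cones strictly into cones, and it more than doubles area on every plane in a cone. These properties are $C^1$-open. Such attracting sets therefore persist under small perturbations. Moreover, any sequence of maps sufficiently $C^1$-close to the time-$T_0$ map has largest exponent at least $(\ln2)/(2T_0)$ on $U$.

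*Proof of (b).* Start all outer oscillators from the same constant history in the region $U$ of the classical attractor, and start the relay from zero. Inequality (7) does not require large $L$, and it gives $y_0=O(A)$ for all $t\ge0$. For $\varepsilon\le c/A$, Eq. (4) is then a time-dependent perturbation of the Lorenz equations of $C^1$ size $O(c)$ on bounded sets. Its variational equation is the transverse equation of the network. For small $c$ we obtain $\lambda_{\max}\ge(\ln2)/(2T_0)$. ∎

This argument uses only the size of $y_0$. No relay with output of order $A$, whatever its equations, can improve on the order $1/A$.

*Proof of (c).* Fix $L^3=\sigma G$. In the variables $(s,x_i,y_i,z_i)$, the vector field depends smoothly on $\varepsilon=G/A$. By persistence, it is enough to find a singular-hyperbolic attracting set for the one-way drive $\varepsilon=0$.

For small $|h|$ the relay has such a set $\Lambda_h\subset U$. Its only equilibrium has eigenvalues close to $11.8$, $-8/3$ and $-22.8$. A large ball $\mathcal B$ centered at $(0,0,\sigma+r)$ traps each driven oscillator. Let $\Lambda$ be the maximal invariant set in $U\times\mathcal B^N$. It is an attracting set lying over $\Lambda_h$. Since transient times are uniform, steps (i)–(iv) hold on $\Lambda$ at all times. The directions of the outer oscillators are therefore contracted at rate $5/2$. Together with $E^s$, they form an invariant contracted bundle $\hat E^s$, whose quotient is the relay's $E^{cu}$.

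We must check that $\hat E^s$ is dominated by this quotient. The uniform growth rate of a continuous subadditive cocycle on a compact invariant set equals its largest growth rate over ergodic measures [13]. So it suffices to show, for each ergodic measure on $\Lambda$, that the largest exponent on $\hat E^s$ is below the smallest exponent on $E^{cu}$.

Suppose first that the measure does not project to the relay's equilibrium. The flow direction and area expansion show that $E^{cu}$ has one zero and one positive exponent. All exponents on $\hat E^s$ are negative, as required.

Otherwise the measure lies in the fiber of $\Lambda$ over that equilibrium. By step (iv), this fiber is a single equilibrium point. There $\dot v=0$, so $m=208/57+O(L^{-2})$, and (15) shows that $\eta^2+2C_1\mathcal P$ decays at least like $e^{-6.5t}$. All exponents on $\hat E^s$ are then below $-3$, while the smallest on $E^{cu}$ is close to $-8/3$. In particular, this equilibrium is hyperbolic.

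Domination follows. The graph transform gives a continuous invariant complement of $\hat E^s$ that projects isomorphically onto $E^{cu}$, and hence expands area. Thus $\Lambda$ is singular hyperbolic, and so is its continuation for small $\varepsilon>0$. By (a), the continuation lies in the CS manifold. The cone criterion gives a positive exponent throughout its basin. ∎

The outer oscillators take part in this chaos. Their orbit determines $y_0$ through (4), and on the attracting set $y_0$ determines $x_0$ and $z_0$ through the two stable linear equations in (5). The whole chaotic orbit can therefore be recovered from any one outer oscillator.

The idea that a strong common signal can push a Lorenz system into a contracting region of phase space is not new. It was observed numerically for one-way deterministic driving [14] and for noise [15], and the role of a nonzero mean was pointed out in Ref. [16]. The oscillator form of the Lorenz equations and averaging at large amplitude are also classical tools [17]. What is added here is a global proof under mutual coupling, resting on the estimate (11), together with matching lower bounds and the persistence of chaos.

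In conclusion, the enhancement found in Ref. [3] can be made arbitrarily large. The threshold for global CS vanishes like $M^{-1/(10n)}$ in Mackey-Glass chains and like $1/A$ in Lorenz stars, including the three-oscillator chain, for any coupling delay. In the Lorenz case the synchronization rate stays at least $5/2$ as the coupling vanishes. LS is not required: by (13), the outer oscillators respond nonlinearly to the relay, with $x_i$ of order $(\varepsilon A)^{1/3}$ rather than $A$. This agrees with the picture of generalized synchronization in Ref. [5]. Our results concern large mismatch, the constants in Theorem 2 have not been evaluated, and chaos is proved only for the Lorenz network without delay. A rigorous account of the small-mismatch effect in Rössler oscillators remains open.

___________________

[1] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983); L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

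[2] I. Fischer *et al.*, Phys. Rev. Lett. **97**, 123902 (2006).

[3] R. Banerjee, D. Ghosh, E. Padmanaban, R. Ramaswamy, L. M. Pecora, and S. K. Dana, Phys. Rev. E **85**, 027201 (2012); arXiv:1207.2563.

[4] R. Banerjee, B. K. Bera, D. Ghosh, and S. K. Dana, arXiv:1707.01272.

[5] R. Gutiérrez *et al.*, Phys. Rev. E **88**, 052908 (2013).

[6] S. Acharyya and R. E. Amritkar, arXiv:1403.7725; A. Nazerian, S. Panahi, and F. Sorrentino, arXiv:2304.07841.

[7] Y. Sugitani, Y. Zhang, and A. E. Motter, Phys. Rev. Lett. **126**, 164101 (2021).

[8] A. N. Montanari, P. Zanin, and A. E. Motter, arXiv:2609.25226.

[9] V. N. Belykh, I. V. Belykh, and M. Hasler, Physica D **195**, 159 (2004); H. Jardón-Kojakhmetov, C. Kuehn, and I. P. Longo, arXiv:2305.05747.

[10] A. Halanay, *Differential Equations: Stability, Oscillations, Time Lags* (Academic Press, 1966).

[11] W. Tucker, Found. Comput. Math. **2**, 53 (2002); C. A. Morales, M. J. Pacifico, and E. R. Pujals, Ann. Math. **160**, 375 (2004).

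[12] V. Araújo and M. J. Pacifico, *Three-Dimensional Flows* (Springer, 2010); for persistence in any dimension, see also Y. Shi, X. Tian, and X. Wang, arXiv:2006.08193, Sec. 2.1.

[13] S. J. Schreiber, J. Differential Equations **148**, 334 (1998); R. Sturman and J. Stark, Nonlinearity **13**, 113 (2000).

[14] K. Pyragas, Phys. Rev. E **54**, R4508 (1996); A. A. Koronovskii, O. I. Moskalenko, and A. E. Hramov, arXiv:nlin/0602054.

[15] R. Toral, C. R. Mirasso, E. Hernández-García, and O. Piro, Chaos **11**, 665 (2001).

[16] H. Herzel and J. Freund, Phys. Rev. E **52**, 3238 (1995).

[17] K. A. Robbins, SIAM J. Appl. Math. **36**, 457 (1979); C. Sparrow, *The Lorenz Equations: Bifurcations, Chaos, and Strange Attractors* (Springer, 1982).
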